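\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,bbm,fullpage,hyperref}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Y}{Y}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Irreducible characters of modular Yangians}
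\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of Lusztig's conjecture for the Yangian of an arbitrary simple Lie algebra over a field of characteristic $p$.
If $p$ exceeds a bound depending only on the Lie algebra and on the number of poles of the highest weight, then an irreducible module has the same character as its counterpart for the quantum loop algebra at a $p$th root of unity.
In types $A$, $D$ and $E$ this gives a character formula of Kazhdan--Lusztig type.
\end{abstract}
\maketitle

\section{Introduction}
The Yangian $\Y(\fg)$ and the quantum loop algebra of a complex simple Lie algebra $\fg$ have parallel presentations, found by Drinfeld \cite{D88}.
For both algebras the finite-dimensional irreducible modules are labelled by tuples of polynomials.
In types $A$, $D$ and $E$, Nakajima \cite{Na04} computed the characters of the quantum modules by an algorithm of Kazhdan--Lusztig type, which remains valid when the quantum parameter is a root of unity.

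The study of Yangians in characteristic $p$ began with the work of Brundan and Topley \cite{BT18} on the center in type $A$.
Chang and Hu \cite{CH25} determined the center of the orthogonal Yangians, with representation theory as their motivation.
Shuffle realizations and integral forms in classical types were constructed in \cite{CHH26a,CHH26b}.
The irreducible modules of the restricted Yangian $\Y_2^{[p]}$ were described by Chang, Hu and Topley \cite{CHT25}.
In type $A$, Goodwin and Topley \cite{GT21} related restricted Yangians to reduced enveloping algebras of $\mathfrak{gl}_N$, whose irreducible modules are governed for large $p$ by the theorem of Bezrukavnikov and Mirkovi\'c \cite{BM13}.
Outside type $A$ we know of no general result on irreducible characters of modular Yangians.

The purpose of this paper is to determine these characters for large $p$, in all types.
Our model is the theorem of Andersen, Jantzen and Soergel \cite{AJS94}, which compares a reductive group in characteristic $p$ with the quantum group at a $p$th root of unity.
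Let $\psi=(\psi_i(u))_{i\in I}$ be a tuple of rational functions with $\psi_i(\infty)=1$ and with all zeros and poles in $\FF_p$.
Write $\ell(\psi)$ for the total number of poles, counted with multiplicity.
Then $\psi$ is the highest weight of an irreducible $\Y(\fg)$-module $L(\psi)$.
Replacing each $s\in\FF_p$ by $\zeta^s$, where $\zeta\in\CC$ is a primitive $p$th root of unity, gives an irreducible module $L_\zeta(\psi)$ of the quantum loop algebra at $q=\zeta$.

\begin{thm*}
For every $\fg$ and every $\ell\geq0$ there is a number $p_0(\fg,\ell)$ such that
\[
\ch L(\psi)=\ch L_\zeta(\psi)
\]
whenever $p>p_0(\fg,\ell)$ and $\ell(\psi)\leq\ell$.
\end{thm*}

Here $\ch$ records the weight grading together with the generalized eigenvalues of all the Cartan generators.
A bound on $\ell(\psi)$ does not bound the degrees of the Drinfeld polynomials, which can be of order $\ell p$.
For instance, every restricted dominant weight of $\fg$ is the weight of some $L(\psi)$ with $\ell(\psi)\leq\rank\fg$.
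So the modules grow with $p$, and the theorem cannot be obtained by reducing finitely many complex modules.
For evaluation modules of $\Y(\mathfrak{sl}_n)$ it specializes to the theorem of \cite{AJS94} for $\mathrm{SL}_n$.
In types $A$, $D$ and $E$, and in particular for $\Y(\fo_{2n})$, it shows that Nakajima's algorithm computes the modular characters (Corollary \ref{cor:ADE}).

We outline the proof.
In Section \ref{sec:conf} we introduce a category $\cR$ over $\ZZ$ whose objects are configurations of particles moving on circles.
Its morphisms depend only on the relative order of the particles.
We show that $\cR$ is generated by moving one particle at a time.
In Section \ref{sec:yang} these moves are compared with difference operators representing the Yangian and the quantum loop algebra.
In Section \ref{sec:char} we realize both $L(\psi)$ and $L_\zeta(\psi)$ on $\cR$-modules, with a number of particles bounded in terms of $\ell(\psi)$.
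The construction of the highest configuration is deferred to Appendix \ref{sec:app}.
All multiplicities then become ranks of finitely many integer matrices that do not depend on $p$, taken over $\FF_p$ on one side and over $\QQ$ on the other (Theorem \ref{thm:main}).

Several ingredients come from earlier work.
The difference operators are those of \cite{GKLO05}, in the form given in \cite{BFN19,FT19}.
That their weight modules are controlled by diagram algebras was shown in \cite{KTWWY19} in characteristic zero, and by Webster \cite{Web19} for Coulomb branches in characteristic $p$.
Our category is a version of Webster's cylindrical algebra in which the circles have different lengths, in the spirit of \cite{NW23}.
The unfolded Dynkin diagram of the appendix appears, for generic $q$, in \cite{VV25}.
The description of $\cR$ by poles follows \cite{GKV97}.
Theorem \ref{thm:gen} and Proposition \ref{prop:top} are related to the characteristic zero results of Weekes \cite{Wee19} and of Hernandez and Zhang \cite{HZ24}, respectively.
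We prove here the versions we need.

We do not make $p_0$ explicit.
In types $B$, $C$, $F$ and $G$ we also do not give a closed formula for the quantum characters.
In those types the theorem reduces both problems, for each $\ell$, to one finite computation independent of $p$.

\bigskip
\emph{In all that follows, $p>3$ is a prime, $\kk$ is an algebraically closed field of characteristic $p$, and $\zeta\in\CC$ is a primitive $p$th root of unity.}

\section{The category of configurations}\label{sec:conf}
Let $I$ be the vertex set of the Dynkin diagram of $\fg$, let $(c_{ij})$ be the Cartan matrix, and let $r\in\{1,2,3\}$ be the lacing number.
Choose $d_i\in\{1,r\}$ so that $B_{ij}:=d_ic_{ij}$ is symmetric.
For adjacent $i,j$ put $d_{ij}:=\min(d_i,d_j)$.
We fix an orientation of the diagram.
Since the diagram is a tree, we may also fix integers $o_i$ with
\[
o_i-o_j\equiv d_{ij}\pmod{2d_{ij}}\qquad\text{for all adjacent }i,j.
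\]

\subsection{Walls}
Let $\Omega=\bigsqcup_{i\in I}\Omega_i$ be a finite set of \emph{particles} and $\Xi=\bigsqcup_{i\in I}\Xi_i$ a finite set of \emph{marks}.
We call the index $i$ the \emph{color}.
Each mark $k\in\Xi_i$ has a fixed position $\rho_k\in o_i+d_i+2d_i\ZZ$.
The set of \emph{configurations} is
\[
X:=\{x\in\ZZ^\Omega;~x_a\in o_i+2d_i\ZZ\text{ for }a\in\Omega_i\}.
\]
Put $|x|:=(\sum_{a\in\Omega_i}x_a)_{i\in I}$.
Both $\ZZ^\Omega$ and $\ZZ^I$ are ordered coordinatewise.
A \emph{step} moves one particle $a\in\Omega_i$ up or down by $2d_i$.

The \emph{root functions} on $\mathbb R^\Omega$ are
\[
x_a-x_b-2pn\qquad(a\neq b\in\Omega_i,~n\in d_i\ZZ),
\]
and the \emph{matter functions} are
\begin{align*}
&x_a-x_b-2pn&&(a\in\Omega_i,~b\in\Omega_j,~j\to i,~n\in d_{ij}\ZZ),\\
&x_a-\rho_k-2pn&&(a\in\Omega_i,~k\in\Xi_i,~n\in d_i\ZZ).
\end{align*}
Their zero sets are the \emph{root walls} and the \emph{matter walls}.
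No point of $X$ lies on a matter wall.

Let $W$ be the group generated by the reflections in the root walls.
It is a product of affine symmetric groups, and it preserves $X$, the map $x\mapsto|x|$, and both families of functions.
A \emph{cluster} of $x$ is a maximal set of particles of one color $i$ whose positions are congruent modulo $2pd_i$.
The stabilizer $W_x$ is the product of the symmetric groups of the clusters.
The $W$-orbit of a pair $(x',x)$ is determined by $|x|$ and, for each color $i$, the multiset of pairs $(x_a\bmod 2pd_i,\ x'_a-x_a)$.

For $x,x'\in\mathbb R^\Omega$ set
\[
\dist(x',x):=\sum_{H}|\sgn_H(x')-\sgn_H(x)|,
\]
where $H$ runs over the root walls and $\sgn_H\in\{-1,0,1\}$ is the sign of a function defining $H$.
A sequence of points is \emph{monotone} for a wall if the corresponding sequence of signs is monotone.
The function $\dist$ is $W$-invariant and satisfies the triangle inequality.
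Equality holds in that inequality exactly for the triples that are monotone for every root wall.

\subsection{The category $\cR$}
Let $\Lambda:=\ZZ[y_a,t_k,\eta;~a\in\Omega,k\in\Xi]$, graded by degree.
Substituting $y_a,t_k,\eta$ for $x_a,\rho_k,2p$ turns each root or matter function into a linear \emph{form} in $\Lambda$.
The same substitution gives a faithful action of $W$ on $\Lambda$, which does not depend on $p$.
If $x_a-2pn_a$ is constant on each cluster of $x$, then $W_x$ permutes the \emph{shifted variables} $y_a-n_a\eta$ within each cluster.
We write
\[
\Lambda_x:=\Lambda^{W_x},\qquad\Lambda_{x',x}:=\Lambda^{W_{x'}\cap W_x}.
\]

For $x,x'\in X$ we define two elements of $\Lambda_{x',x}$.
Let $N(x',x)$ be the product of the forms of the matter functions that are negative at $x$ and positive at $x'$.
Let $\Delta(x',x)$ be the product of the forms of the root functions that are positive at $x$ and nonpositive at $x'$.

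Let $\cR(x',x)$ be the set of matrices $\theta=(\theta(z',z))_{z'\in Wx',\,z\in Wx}$ over the fraction field of $\Lambda$ that have finitely many nonzero entries in each row and satisfy the following conditions.
\begin{enumerate}
\item[(R0)] $\theta(wz',wz)=w\,\theta(z',z)$ for all $w\in W$.
\item[(R1)] $\theta(z',z)$ is a multiple of $N(z',z)$ in the localization of $\Lambda$ at the root forms.
\item[(R2)] $\sum_z\theta(z',z)\varphi(z)\in\Lambda_\QQ$ for every $W$-equivariant map $\varphi:Wx\to\Lambda_\QQ:=\Lambda\otimes\QQ$.
\end{enumerate}
Since $N(z'',z)$ divides $N(z'',z')N(z',z)$, these conditions are stable under matrix multiplication.
We obtain a category $\cR$ whose objects are the $W$-orbits in $X$.
It is graded by the degree of the matrix entries.
The diagonal matrices in $\cR(x,x)$ form a copy of $\Lambda_x$.

Suppose that $x'$ is obtained from $x$ by a step of the particle $a$, and let $f\in\Lambda_{x',x}$.
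The \emph{step matrix} with \emph{dressing} $f$ is the equivariant matrix supported on the orbit of $(x',x)$ whose $(x',x)$ entry is $fN(x',x)/\Delta(x',x)$.
Up to sign, $\Delta(x',x)$ is the product of the differences between the shifted variable of $a$ and those of the other members of its cluster in $x'$.
So the sum in (R2) is a divided difference, and the step matrix lies in $\cR(x',x)$.
We shall use that in this situation
\begin{equation}\label{eq:dress}
\Lambda_{x',x}=\Lambda_x[y_a]=\Lambda_{x'}[y_a].
\end{equation}

\begin{Lemma}\label{lem:lead}
Let $\theta\in\cR(x',x)$, and let $z$ maximize $\dist(x',z)$ subject to $\theta(x',z)\neq0$.
Then $\theta(x',z)=fN(x',z)/\Delta(x',z)$ for some $f\in\Lambda_{x',z}$.
\end{Lemma}
\begin{proof}
Let $H$ be a root wall, with form $\alpha$ and reflection $s$.
For each $\tilde z=wz\neq z$ with $\theta(x',\tilde z)\neq0$, choose $f_{\tilde z}\in\Lambda_\QQ^{W_z}$ such that $f_{\tilde z}-wf_{\tilde z}$ is not divisible by $\alpha$ if $\tilde z\neq sz$, and not divisible by $\alpha^2$ if $\tilde z=sz$.
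The first choice is possible because a generic point of the hyperplane $\alpha=0$ has stabilizer $\{1,s\}$ in $W$, and invariants separate the orbits of $W_z$.
The second is possible because the quotient map by $W_z$ is \'etale away from the reflecting hyperplanes of $W_z$.

Let $\varphi_{\tilde z}$ be the equivariant map with value $f_{\tilde z}$ at $z$.
The product $\prod_{\tilde z}(\varphi_{\tilde z}-wf_{\tilde z})$ is a $\Lambda_\QQ$-linear combination of equivariant maps, and it vanishes at every $\tilde z$.
Thus (R2) gives
\[
\theta(x',z)\prod_{\tilde z}(f_{\tilde z}-wf_{\tilde z})\in\Lambda_\QQ.
\]
So $\theta(x',z)$ has at most a simple pole along $\alpha$, and it has none unless $sz\neq z$ and $\theta(x',sz)\neq0$.

Suppose that $x'$ and $z$ lie strictly on the same side of $H$.
The segment from $x'$ to $sz$ meets $H$ in a point $e$, and
\[
\dist(x',sz)=\dist(x',e)+\dist(e,z)\geq\dist(x',z)+2.
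\]
Then $\theta(x',sz)=0$ by maximality.
Hence $\Delta(x',z)\theta(x',z)$ has no poles.
The lemma now follows from (R0), (R1) and Gauss's lemma.
\end{proof}

\subsection{Generators}
We say that $\theta\in\cR(x',z)$ has \emph{leading term} $(x',z;f)$ if $\theta(x',z)=fN(x',z)/\Delta(x',z)$ and every pair in the support of $\theta$ is either conjugate to $(x',z)$ or at a smaller distance.

\begin{Lemma}\label{lem:prod}
Let $z,z_1,x'\in X$ be a sequence that is monotone for every wall.
If $\theta_1$ and $\theta_2$ have leading terms $(x',z_1;f_1)$ and $(z_1,z;f_2)$, then $\theta_1\theta_2$ has leading term $(x',z;f_1f_2)$.
Moreover, the products $f_1f_2$ with $f_1\in\Lambda_{x',z_1}$ and $f_2\in\Lambda_{z_1,z}$ span $\Lambda_{x',z}$.
\end{Lemma}
\begin{proof}
By monotonicity, $N$ and $\Delta$ are multiplicative along the sequence, and $\dist$ is additive.
A root wall containing $x'$ and $z$ also contains $z_1$, so $W_{x'}\cap W_z\subseteq W_{z_1}$.
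No root wall through $z_1$ has $x'$ and $z$ strictly on the same side.
Taking $z_1$ as origin, there is therefore a closed chamber of $W_{z_1}$ containing both $-x'$ and $z$.

Consider a nonzero term $\theta_1(x',\tilde z_1)\theta_2(\tilde z_1,\tilde z)$ with $\dist(x',\tilde z)\geq\dist(x',z)$.
By the triangle inequality, both pairs are conjugate to the leading ones, and $\tilde z,\tilde z_1,x'$ is monotone for the root walls.
After conjugating by $W_{x'}$ we may assume that $\tilde z_1=z_1$, and then $\tilde z\in W_{z_1}z$.
As above, some closed chamber of $W_{z_1}$ contains $-x'$ and $\tilde z$.
The group $W_{x'}\cap W_{z_1}$ is transitive on the closed chambers containing $-x'$, and each closed chamber meets $W_{z_1}z$ exactly once.
So $(x',\tilde z_1,\tilde z)$ is conjugate to $(x',z_1,z)$.
Since $W_{x'}\cap W_z$ fixes $z_1$, only one term contributes to the entry at $(x',z)$.
This proves the first assertion.

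The common chamber orders each cluster of $z_1$ so that $W_{x'}\cap W_{z_1}$ and $W_{z_1}\cap W_z$ are the Young subgroups of two subdivisions into intervals.
Their intersection $W_{x'}\cap W_z$ corresponds to the common refinement.
Each interval of the refinement is the difference of two initial segments, each of which ends at a cut of one of the two subdivisions.
Dividing one monic polynomial by another expresses its elementary symmetric polynomials in terms of theirs.
This proves the second assertion.
\end{proof}

\begin{Theorem}\label{thm:gen}
Assume that $p>r|\Omega|$.
For $x'\neq z$ in $X$ and $f\in\Lambda_{x',z}$, there is a morphism with leading term $(x',z;f)$ that is a sum of products of step matrices along a path rising from $z$ to $\max(x',z)$ and then descending to $x'$.
For $z\in Wx$, these morphisms, together with the diagonal matrices, span $\cR(x',x)$.
\end{Theorem}
\begin{proof}
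Suppose first that $x'$ is obtained from $z$ by a \emph{joint step}: some members $a_1,\dots,a_m$ of one cluster all make one step in the same direction.
Move them one at a time, and let $\theta$ be a product of step matrices along this path.
Each factor takes a particle from one fixed class modulo $2pd_i$ to one other fixed class, so no particle is moved twice.
Hence $\theta$ is supported on the orbit of $(x',z)$.
The $m!$ orders of the particles contribute
\[
\theta(x',z)=\pm\frac{N(x',z)}{\Delta(x',z)}\sum_{w\in\mathfrak S_m}w\Big(\frac{F}{\prod_{e<e'}(\tilde y_e-\tilde y_{e'})}\Big),
\]
where $\tilde y_e$ is the shifted variable of $a_e$ and $F$ is the product of the dressings.
By \eqref{eq:dress}, the possible products $F$ span a ring containing $\Lambda_{x'}[\tilde y_1,\dots,\tilde y_m]$, and hence $\Lambda_{x',z}$.
For $F=f\tilde y_1^{m-1}\tilde y_2^{m-2}\cdots\tilde y_{m-1}$ the sum equals $f$.
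So the first assertion holds for joint steps.

By Lemma \ref{lem:prod}, it remains to connect $z$ to $x'$ by joint steps, rising to $\max(x',z)$ and then descending, along a path that is monotone for every wall.
Write $x'-z=\delta^+-\delta^-$ for the decomposition into positive and negative parts.
First pass through the points $z+\min(\delta^+,2rn)$ for $n=0,1,2,\dots$, and then through the points $z+\delta^+-\min(\delta^-,2rn)$.
Along this sequence every coordinate and every difference of two coordinates changes monotonically.
It therefore suffices to refine each stage to a path that is monotone for every wall.

Consider a rising stage; a descending one is symmetric.
Each particle moves by at most $2r$.
Since $2r|\Omega|<2p$, some point of $\mathbb R/2p\ZZ$ is met by no particle.
Cut the circle at this point.
During the stage, two particles can meet a wall between them only when their positions on the resulting interval coincide.
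Now treat the initial clusters one after another, in decreasing order of position on the interval.
For each cluster, repeatedly make a joint step with those of its members that have not yet reached their destination.

If two particles start at different positions, the upper one finishes moving before the lower one starts, so the path is monotone for their wall.
If they start in one cluster, they stay together until one of them stops.
If they start at the same position in different clusters, then no wall corresponds to their coincidence, because the initial configuration lies neither on a matter wall nor on a root wall for this pair.
The path is clearly monotone for the walls involving a mark.
This proves the first assertion.

The second follows from Lemma \ref{lem:lead}, by subtracting leading terms and using induction on the maximal distance in the support.
\end{proof}

\begin{Corollary}\label{cor:inj}
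Assume that $p>r|\Omega|$, and let $K$ be a field on which all $t_k$ and $\eta$ act as zero.
Then specialization of entries embeds $\cR(x',x)\otimes_{\ZZ[t,\eta]}K$ in the space of matrices over $K(y)$.
\end{Corollary}
\begin{proof}
The ring $\Lambda_{x',z}$ has a $\ZZ[t,\eta]$-basis consisting of products of monomial symmetric functions in the shifted variables.
This basis remains linearly independent over $K$, and $N(x',z)$ and $\Delta(x',z)$ remain nonzero.
So the corresponding spanning set from Theorem \ref{thm:gen}, with one $z$ for each orbit of pairs, specializes to a family with independent leading terms.
\end{proof}

\section{Yangians and quantum loop algebras}\label{sec:yang}
\subsection{The Drinfeld generators}
The \emph{modular Yangian} $\Y(\fg)$ is the $\kk$-algebra with generators $\kappa_{i,s},\xi^\pm_{i,s}$ $(i\in I,\ s\geq0)$ and Drinfeld's relations, as listed in \cite[Appendix A]{CH25}.
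We normalize the invariant form by $(\alpha_i,\alpha_j)=2B_{ij}$, so that the relations have integer coefficients.
Another normalization only rescales the spectral variable.
Let $\U_\zeta$ be the quantum loop algebra over $\CC$, defined by Drinfeld's relations \cite{D88} at $q=\zeta$ without divided powers.
Both algebras are graded by the root lattice.

We treat them together, writing $K=\kk$ in the first case and $K=\CC$ in the second.
A \emph{point} is a formal sum $u=n+y$ with $n\in\ZZ/p$ and $y$ a formal variable.
Define
\[
\begin{array}{lll}
[u]:=n+y,&\sigma(u):=[u]&\text{for }\Y(\f g),\\[2pt]
[u]:=\zeta^ne^y,&\sigma(u):=[u/2]-[-u/2]&\text{for }\U_\zeta.
\end{array}
\]
In both cases $\sigma$ is odd, $\sigma(n+y)$ is a unit in $K[[y]]$ for $n\neq0$, and $\sigma(y)=y+O(y^2)$.
A quotient of two products of equally many factors $\sigma(u-w)$ is a rational function of $[u]$.
For $\Y(\fg)$ its value at $\infty$ is $1$.
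For $\U_\zeta$ its values at $0$ and $\infty$ are mutually inverse.

For $\Y(\fg)$, put $\kappa_i(u):=1+\sum_s\kappa_{i,s}[u]^{-s-1}$, and let $\Res$ denote the coefficient of $[u]^{-1}$.
For $\U_\zeta$, let $\kappa_i(u)$ stand for the pair of Cartan series at $\infty$ and $0$, and let $\Res$ denote the constant term of their difference.
For a polynomial $g(z)=\sum_sg_s[z]^s$, which may be a Laurent polynomial in the quantum case, put $\xi_i^\pm[g]:=\sum_sg_s\xi^\pm_{i,s}$.
We rescale the quantum generators $\xi^-_{i,s}$ by $\zeta^{d_i}-\zeta^{-d_i}$.
Then in both algebras the coefficients of the $\kappa_i(u)$ commute, and
\begin{align}
\kappa_i(u)\,\xi_j^\pm[g]\,\kappa_i(u)^{-1}&=\xi_j^\pm\Big[g(z)\Big(\frac{\sigma(u-z+B_{ij})}{\sigma(u-z-B_{ij})}\Big)^{\pm1}\Big],\label{eq:rel1}\\
\big[\xi_i^+[g],\xi_j^-[h]\big]&=\delta_{ij}\Res\big(g(u)h(u)\kappa_i(u)\big).\label{eq:rel2}
\end{align}

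\subsection{Highest weight modules}
A \emph{highest weight} $\psi$ consists of two disjoint multisets $Z_i,\Pi_i$ in $\ZZ/p$ of the same size, for each $i\in I$.
In either setting we put
\[
\psi_i(u):=\frac{\prod_{s\in Z_i}\sigma(u-s)}{\prod_{s\in\Pi_i}\sigma(u-s)},\qquad\ell(\psi):=\sum_i|\Pi_i|.
\]
By telescoping, there is a unique multiset $P_i$ in $\ZZ/p$ that omits at least one residue and satisfies
\begin{equation}\label{eq:drinfeld}
\psi_i(u)=\prod_{s\in P_i}\frac{\sigma(u-s+2d_i)}{\sigma(u-s)}.
\end{equation}
Its size is at most $p\,\ell(\psi)$.
The $P_i$ are the roots of the Drinfeld polynomials.

Let $L(\psi)$ and $L_\zeta(\psi)$ be the irreducible graded modules for $\Y(\fg)$ and $\U_\zeta$ generated by a vector $v$ of degree $0$ with
\[
\xi_i^+[g]v=0,\qquad\kappa_i(u)v=\psi_i(u)v.
\]
To see that $L(\psi)$ exists, lift the $P_i$ to $\ZZ$ and take the complex irreducible module with these Drinfeld polynomials.
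The lattice generated by its highest vector has degree zero part $\ZZ v$, so its reduction is a nonzero highest weight module.

For $L_\zeta(\psi)$ we use the theorem of Chari and Pressley \cite[Sections 8, 9]{CP97}.
The $P_i$ label a finite-dimensional irreducible module $V(P)$, of highest weight $\lambda=\sum_i|P_i|\varpi_i$, for the divided power form at $q=\zeta$.
Because each $P_i$ omits a residue, $V(P)$ remains irreducible under the generators $\xi^\pm_{i,s}$ and the Cartan series.
Thus $L_\zeta(\psi)=V(P)$.
In particular, $L_\zeta(\psi)$ is finite-dimensional and its degrees lie between $w_0\lambda-\lambda$ and $0$.

The relations \eqref{eq:rel1} and \eqref{eq:rel2} already give a universal highest weight module with a unique maximal graded submodule.
So to identify an irreducible graded highest weight module with $L(\psi)$ or $L_\zeta(\psi)$, we need only check these relations and the commutativity of the $\kappa_i(u)$.

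On these modules every generalized eigenvalue of $\kappa_i(u)$ is a product of factors $\sigma(u-s)^{\pm1}$, and so is determined by a divisor on $\ZZ/p$.
The \emph{character} $\ch$ is the formal sum of the pairs (degree, $I$-tuple of divisors), with the dimensions of the generalized eigenspaces as coefficients.
The characters of $L(\psi)$ and $L_\zeta(\psi)$ therefore lie in the same group.

\subsection{Difference operators}\label{sub:diff}
Fix $\Omega$ and $\Xi$ as in Section \ref{sec:conf}.
For $x\in X$ let $w_a$ be the point $x_a+y_a$.
For adjacent $i,j$ put
\[
C_{ij}:=\{(-c_{ji}-1-2e)d_j;~0\leq e<-c_{ji}\},\qquad
M_{ij}(u):=\prod_{b\in\Omega_j}\prod_{c\in C_{ij}}\sigma(u-w_b+c).
\]
Define
\begin{gather*}
N_i^+(u):=\prod_{k\in\Xi_i}\sigma(u-\rho_k)\prod_{j\to i}M_{ij}(u),\qquad N_i^-(u):=\prod_{i\to j}M_{ij}(u),\\
H_i(u):=\frac{N_i^+(u)N_i^-(u)}{\prod_{a\in\Omega_i}\sigma(u-w_a+d_i)\,\sigma(u-w_a-d_i)}.
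\end{gather*}
We assume that $H_i(u)$ has equally many factors in the numerator and the denominator, and regard it as a diagonal matrix indexed by $X$.
Let $E_i^\pm[g]$ be the matrix whose only nonzero entries are
\[
E_i^\pm[g](x',x):=\frac{g(w_a\pm d_i)\,N_i^\pm(w_a\pm d_i)}{\prod_{b\in\Omega_i\setminus\{a\}}\sigma(w_a\pm2d_i-w_b)},
\]
where $x'$ is obtained from $x$ by moving $a\in\Omega_i$ by $\pm2d_i$.
We call $w_a\pm d_i$ the \emph{midpoint} of this step.

\begin{Lemma}\label{lem:diff}
\begin{enumerate}
\item The entry $E_i^\pm[g](x',x)$ is the product of $g(w_a\pm d_i)$, a unit of $K[[y]]$ invariant under $W_{x'}\cap W_x$, and the specialization of $N(x',x)/\Delta(x',x)$ at $t=\eta=0$.
\item The assignment
\[
\kappa_i(u)\mapsto H_i(u),\qquad\xi_i^+[g]\mapsto E_i^+[g],\qquad\xi_i^-[g]\mapsto-\sigma(2d_i)^{-1}E_i^-[g]
\]
satisfies \eqref{eq:rel1} and \eqref{eq:rel2}.
\end{enumerate}
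\end{Lemma}
\begin{proof}
(1) A factor $\sigma(n+y)$ fails to be a unit exactly when $p\mid n$.
For a factor of $M_{ij}(w_a\pm d_i)$, the integer $n=x_a\pm d_i-x_b+c$ lies in $2d_{ij}\ZZ$.
As $c$ runs over $C_{ij}$, the number $x_a\pm d_i+c$ runs over all integers congruent to $x_b$ modulo $2d_{ij}$ that lie strictly between $x_a$ and $x'_a$.
So the non-unit factors correspond to the matter walls between $a$ and $b$ crossed by the step.
The orientation selects those on which the matter function becomes positive.
In the same way, the factor of a mark is a non-unit exactly when the step crosses its wall, and a factor in the denominator is a non-unit exactly when $x'$ lies on the corresponding root wall.

(2) Let a particle of color $j$ move up through the midpoint $z$.
If $j$ is adjacent to $i$, then $M_{ij}(u)$ is multiplied, by telescoping, by
\[
\omega_{ij}(u-z):=\sigma(u-z+B_{ij})/\sigma(u-z-B_{ij}).
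\]
For every $j$, the function $H_i(u)$ is multiplied by $\omega_{ij}(u-z)$.
This gives \eqref{eq:rel1}.

For \eqref{eq:rel2}, let $a\in\Omega_i$ move up through $z$ and a different particle $b\in\Omega_j$ move down through $z'$, and compare the two orders.
If $j\to i$, the ratio of the two contributions is $\omega_{ij}(z-z')\omega_{ij}(z'-z)=1$.
If $i=j$, the factors involving both particles are
\[
\sigma(w_b-w_a-2d_i)\,\sigma(w_a-w_b+4d_i)\quad\text{and}\quad\sigma(w_a-w_b+2d_i)\,\sigma(w_b-w_a-4d_i),
\]
which are equal because $\sigma$ is odd.
In the remaining cases no factor involves both particles.

So only the diagonal terms with $i=j$ remain.
Moving $a$ down and back up contributes $\sigma(-2d_i)$ times the residue of $ghH_i\,du$ at $u=w_a-d_i$.
Moving it up and back down contributes $\sigma(2d_i)$ times the residue at $u=w_a+d_i$.
These are all the poles of $H_i$.
By the residue theorem, $[E_i^+[g],E_i^-[h]]=-\sigma(2d_i)\Res(ghH_i)$.
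\end{proof}

\section{The characters of $L(\psi)$ and $L_\zeta(\psi)$}\label{sec:char}
\subsection{The highest configuration}
The following result is proved in Appendix \ref{sec:app}.

\begin{Proposition}\label{prop:top}
There is a constant $C$, depending only on $\fg$, with the following property.
For every highest weight $\psi$ with $p>rC\ell(\psi)$, there are particles $\Omega$, marks $\Xi$ and a configuration $x_0\in X$ such that:
\begin{enumerate}
\item $|\Omega|\leq C\ell(\psi)$, $|\Xi|=2\ell(\psi)$, and all $\rho_k$ and $x_{0,a}$ lie in $[-Cp,Cp]$;
\item for both choices of $\sigma$, the value of $H_i(u)$ at $x=x_0$, $y=0$ is $\psi_i(u)$;
\item $\cR$ has a representation $M$ on complex vector spaces with $M(x_0)\neq0$, and with $M(x)=0$ unless $|x|\leq|x_0|$.
\end{enumerate}
\end{Proposition}

We fix such data, so that $p>r|\Omega|$.
By (2), the balancing assumption of Section \ref{sub:diff} holds.
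Call a configuration $x$ \emph{high} if $|x|\not\leq|x_0|$.

\begin{Lemma}\label{lem:chi}
There is a unique additive map $\chi:\cR(x_0,x_0)\to\ZZ$ that is the constant term on $\Lambda_{x_0}$ and kills every morphism factoring through $\max(x_0,z)$ for some $z\in Wx_0\setminus\{x_0\}$.
It is a graded ring homomorphism, and it kills every morphism factoring through a high configuration.
\end{Lemma}
\begin{proof}
Let $J$ be the homogeneous ideal spanned by the morphisms factoring through high configurations.
If $z\in Wx_0$ and $z\neq x_0$, then $|z|=|x_0|$, so $\max(x_0,z)$ is high.
Theorem \ref{thm:gen} now gives the uniqueness of $\chi$, and shows that $\cR(x_0,x_0)=\Lambda_{x_0}+J$.
The ideal $J$ kills $M(x_0)\neq0$, so it contains no nonzero integer.
Hence $J\cap\Lambda_{x_0}$ lies in positive degrees, and the constant term descends to $\cR(x_0,x_0)/J$.
\end{proof}

\subsection{Realization of the irreducible modules}
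For $x\in X$, consider the integer-valued pairing
\begin{equation}\label{eq:gram}
G_x:\cR(x_0,x)\times\cR(x,x_0)\to\ZZ,\qquad(\theta',\theta)\mapsto\chi(\theta'\theta).
\end{equation}
Let $D_K(x)$ be the quotient of $\cR(x,x_0)\otimes_\ZZ K$ by the radical of $G_x$ over $K$, so that $\dim D_K(x)=\rank_KG_x$.
These spaces form a graded representation of $\cR$ on which $t_k$ and $\eta$ act as zero.
We have $D_K(x_0)=Kv$, where $v$ is the image of the identity, and $D_K(x)=0$ for high $x$.

If $z\in Wx_0$ and $z\not\geq x$, then $\max(x,z)$ is high.
So Theorem \ref{thm:gen} shows that:
\begin{equation}\label{eq:down}
\text{$D_K(x)$ is spanned by products of downward step matrices applied to $v$.}
\end{equation}
Each $\Lambda_{z',z}$ is a finite $\Lambda_z$-module, so induction on the number of steps shows that $D_K(x)$ is finite-dimensional.
Put $D_K:=\bigoplus_{x\in W\backslash X}D_K(x)$, and place $D_K(x)$ in degree
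\[
\beta(x):=\sum_{i\in I}\frac{|x|_i-|x_0|_i}{2d_i}\,\alpha_i.
\]
Let $\mathrm e(x)$ be the pair consisting of $\beta(x)$ and the divisors of the functions $H_i(u)$ at $x$ and $y=0$.
It is the same for both choices of $\sigma$.

\begin{Proposition}\label{prop:real}
The operators of Lemma \ref{lem:diff} act on $D_K$, and
\[
D_\kk\cong L(\psi),\qquad D_\CC\cong L_\zeta(\psi).
\]
Both characters are given by $\sum_{x\in W\backslash X}\dim D_K(x)\,\mathrm e(x)$, for the respective field $K$.
\end{Proposition}
\begin{proof}
By Lemma \ref{lem:diff}(1), each homogeneous component of $E_i^\pm[g]$, taken between two given orbits, is a specialized step matrix with dressing over $K$.
The homogeneous components of the coefficients of $H_i(u)$ are diagonal matrices.
Each $D_K(x)$ is graded and finite-dimensional, and only finitely many orbits are one step away from a given one.
So only finitely many components act nontrivially on $D_K(x)$, and the operators are well defined.
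By Corollary \ref{cor:inj}, applied in each degree, the relations of Lemma \ref{lem:diff}(2) hold on $D_K$.

Elements of $\Lambda_x$ of positive degree act nilpotently on $D_K(x)$.
So $D_K$ has the stated character, and $v$ is a highest vector of weight $\psi$.
It remains to prove that $D_K$ is irreducible.

Let $\cD$ be the algebra of all diagonal operators, including the projections onto the summands $D_K(x)$.
The orbit of a step of given color and direction is determined by the orbit of its source and the residue of its midpoint modulo $p$.
We can prescribe the Taylor expansions of $g$ at the $p$ residues independently, to any order.
So by \eqref{eq:dress} and Lemma \ref{lem:diff}(1), on each homogeneous component of $D_K$ the following three families of operators have the same span:
\begin{itemize}
\item the step matrices of color $i$ and direction $\pm$;
\item the operators in $E_i^\pm[g]\,\cD$, for varying $g$;
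\item the operators in $\cD\,E_i^\pm[g]$, for varying $g$.
\end{itemize}
Since $\cD v=Kv$, it follows from \eqref{eq:down} that $v$ generates $D_K$ under the operators $E_i^-[g]$.

It also follows that the common kernel of the $E_i^+[g]$ is stable under $\cD$ and is killed by all upward step matrices.
Let $w\in D_K(x)$ lie in this kernel, where $x\notin Wx_0$ and $x$ is not high.
Then no $z\in Wx$ satisfies $z\geq x_0$.
By Theorem \ref{thm:gen}, $\cR(x_0,x)$ is spanned by products that begin with an upward step, so it kills $w$.
By the definition of $D_K(x)$, this means that $w=0$.
Thus the common kernel is $Kv$, and every nonzero submodule contains $v$.
\end{proof}

\subsection{Independence of $p$}
Label the particles and the marks by initial segments of the positive integers.
The \emph{type} of a configuration $x$ consists of the colors of all particles and marks, together with the integers $\lfloor\delta/2p\rfloor$ and $\lceil\delta/2p\rceil$, where $\delta$ runs over all differences of two of the numbers $\rho_k$, $x_{0,a}$, $x_a$.
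Types can be compared for different primes and different highest weights.

\begin{Theorem}\label{thm:main}
The pairing $G_x$ depends only on the type of $x$.
For $p>rC\ell(\psi)$ we have
\begin{align*}
\ch L(\psi)&=\sum_{x\in W\backslash X}(\rank_{\FF_p}G_x)\,\mathrm e(x),&
\ch L_\zeta(\psi)&=\sum_{x\in W\backslash X}(\rank_\QQ G_x)\,\mathrm e(x).
\end{align*}
Moreover:
\begin{enumerate}
\item for these $p$, we have $\ch L(\psi)\leq\ch L_\zeta(\psi)$ coefficientwise;
\item for each $\ell$ there is a number $p_0(\fg,\ell)$ such that $\ch L(\psi)=\ch L_\zeta(\psi)$ for all $p>p_0(\fg,\ell)$ and all $\psi$ with $\ell(\psi)\leq\ell$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The group $W$, its action on $\Lambda$, and the root and matter forms depend only on the colors.
A space $\cR(z',z)$ consists of matrices indexed by $W/W_{z'}\times W/W_z$.
The stabilizers and the conditions (R0)--(R2) depend only on the signs of the root and matter functions at $z$ and $z'$.
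The type of $x$ determines these signs at $x$ and at $x_0$.

For $w\in W$, every coordinate of $\max(x_0,wx_0)$ has the form $x_{0,b}+2pn$, and the type determines $b$ and $n$.
So it determines the signs at $\max(x_0,wx_0)$ as well.
By the uniqueness in Lemma \ref{lem:chi}, the type determines $\chi$, and hence $G_x$.

The two character formulas are Proposition \ref{prop:real}.
Part (1) follows because the rank of an integer matrix cannot increase under reduction modulo $p$.

For (2), let $\ell(\psi)\leq\ell$ and $p>rC\ell$.
If $\rank_\QQ G_x=0$, then $\rank_{\FF_p}G_x=0$.
Otherwise, by \eqref{eq:down}, we may choose $x$ in its orbit so that $x\leq x_0$.
Since $\beta(x)$ is a degree of $L_\zeta(\psi)$, the number of steps from $x_0$ to $x$ is at most the height of $\lambda-w_0\lambda$, where $\lambda=\sum_i|P_i|\varpi_i$.
As $|P_i|\leq p\ell$, this height is at most $C'\ell p$ for a constant $C'$ depending only on $\fg$.
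Together with Proposition \ref{prop:top}(1), this bounds $|\Omega|$, $|\Xi|$ and all the numbers $\delta/2p$ in terms of $\fg$ and $\ell$.

So only finitely many types with $G_x\neq0$ occur among these representatives, as $p$ and $\psi$ vary.
For each such type, $G_x$ has finite rank over $\QQ$, and we choose one nonzero minor of that size.
Take $p_0(\fg,\ell)$ larger than $rC\ell$ and than the absolute values of these finitely many integers.
For $p>p_0(\fg,\ell)$, all ranks over $\FF_p$ and over $\QQ$ agree.
\end{proof}

\subsection{The character formula in types $A$, $D$ and $E$}
Let $\fg$ be simply laced.
For a tuple $Q$ of multisets in $\ZZ/p$, let $M(Q)$ be Nakajima's standard module at $q=\zeta$, and let $V(Q)$ be the irreducible module of the divided power form.
By \cite[Sections 3, 8]{Na04}, the character of $M(Q)$ is given by a combinatorial algorithm, and
\[
[M(Q):V(Q')]=Z_{QQ'}(1).
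\]
Here $(Z_{QQ'}(t))$ is a unitriangular matrix of polynomials, computed by a Kazhdan--Lusztig type recursion.
Since $L_\zeta(\psi)=V(P)$, Theorem \ref{thm:main} gives the following formula.

\begin{Corollary}\label{cor:ADE}
Let $\fg$ be of type $A$, $D$ or $E$, and let $(\tilde Z_{QQ'})$ be the inverse of $(Z_{QQ'}(1))$.
If $p>p_0(\fg,\ell(\psi))$ and $P$ is defined by \eqref{eq:drinfeld}, then
\[
\ch L(\psi)=\sum_Q\tilde Z_{PQ}\,\ch M(Q).
\]
\end{Corollary}

\begin{Remark}
(1) For $\fg=\fo_N$, the generators of the $p$-center found in \cite{CH25} act as zero on $L(\psi)$.
The off-diagonal ones are central of nonzero degree, and $L(\psi)$ is finite-dimensional and irreducible.
For the diagonal ones, note that $\prod_{n\in\FF_p}\psi_i(u-n)=1$.
So the theorem computes characters of the restricted orthogonal Yangians.

(2) Drinfeld polynomials with arbitrary roots in $\kk$ reduce to the case treated here.
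Write $\psi=\prod_c\psi^{(c)}$ according to the cosets $c+\FF_p$, and choose particles and marks for each factor after shifting $u$ by $c$.
In Section \ref{sub:diff}, use their disjoint union, with $w_a=c+x_a+y_a$ and with the marks shifted in the same way.
All factors $\sigma$ linking different cosets are units.
So the proof of Proposition \ref{prop:real} applies to the tensor product of the spaces $D_\kk$, and gives $\ch L(\psi)=\prod_c\ch L(\psi^{(c)})$.

(3) A restriction on $p$ is necessary.
The evaluation modules of $\Y(\mathfrak{sl}_n)$ with restricted highest weights have $\ell(\psi)\leq n-1$.
Williamson's counterexamples \cite{Wil17} therefore show that $p_0(\mathfrak{sl}_n,n-1)$ grows at least exponentially with $n$.
\end{Remark}

\appendix
\section{Proof of Proposition \ref{prop:top}}\label{sec:app}
Each zero of $\psi$ will come from a mark.
Each pole will come from a mark together with a block of particles.
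Let $h^\vee$ be the dual Coxeter number, and let $i\mapsto i^*$ be the involution of $I$ induced by $-w_0$.

\subsection{Blocks}
Fix $i\in I$ and $\rho\in o_{i^*}+d_{i^*}+2d_{i^*}\ZZ$.

\begin{Lemma}\label{lem:block}
There are integers $m_{j,s}\geq0$ $(j\in I,\ s\in\ZZ)$ such that, for all $j\in I$ and $u\in\ZZ$,
\begin{equation}\label{eq:block}
m_{j,u+d_j}+m_{j,u-d_j}-\sum_{l\text{ adjacent to }j}\ \sum_{c\in C_{jl}}m_{l,u+c}=\delta_{(j,u),(i^*,\rho)}+\delta_{(j,u),(i,\rho-rh^\vee)}.
\end{equation}
They vanish unless $\rho-rh^\vee<s<\rho$ and $s\equiv o_j\pmod2$, and their sum is bounded in terms of $\fg$.
\end{Lemma}
\begin{proof}
Let $\mathsf C(q)$ be the quantum Cartan matrix, with diagonal entries $q^{d_j}+q^{-d_j}$ and off-diagonal entries $[c_{jl}]_q$.
Let $\nu$ be the permutation matrix of $j\mapsto j^*$.
By Frenkel and Mukhin \cite[Theorem 4.1, Lemma 6.8]{FM01}, the $q$-character of the fundamental module with highest monomial $Y_{j,1}$ contains $Y_{j^*,q^{rh^\vee}}^{-1}$, and this monomial is $Y_{j,1}$ times a product of monomials $A_{l,a}^{-1}$.
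Equivalently, the entries of $\mathsf C(q)^{-1}(1+q^{rh^\vee}\nu)$ are Laurent polynomials with nonnegative integer coefficients.
Since $\nu$ commutes with $\mathsf C(q)$, the same holds for the transpose of $\mathsf C(q)$.
The left side of \eqref{eq:block} is the action of this transpose.
So column $i^*$ gives a finitely supported nonnegative solution, which depends on $\rho$ only through a translation.

The equations do not mix the two parities of $s-o_j$.
Consider one parity class on which $m$ is nonzero, and take $(j,s)$ in its support with $s$ maximal.
Since $|c|<d_j$ for $c\in C_{jl}$, the left side of \eqref{eq:block} is positive at $u=s+d_j$.
Likewise, it is positive at $u=s-d_j$ when $s$ is minimal.
These two values of $u$ must be $\rho$ and $\rho-rh^\vee$, in this order.
This gives the assertions about the support.
\end{proof}

Define the \emph{unfolded diagram} $\Gamma$ as follows.
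Its vertices are the pairs $(j,s\bmod2d_j)$ with $s\equiv o_j\pmod2$.
The vertices $(j,s)$ and $(l,s')$ are joined when $j,l$ are adjacent and $s-s'\equiv d_{jl}\pmod{2d_{jl}}$.
In simply-laced types $\Gamma$ is the Dynkin diagram of $\fg$.
In types $B_n$, $C_n$, $F_4$ and $G_2$ it is of type $A_{2n-1}$, $D_{n+1}$, $E_6$ and $D_4$, respectively.

Let $\varpi$ be the fundamental weight of $\Gamma$ at the vertex $(i^*,\rho+d_{i^*})$, and let $v_\varpi$ be a highest vector of the corresponding complex irreducible module.
A \emph{slot} is a pair $(j,s)$ with $s\leq\rho$ and $s\equiv o_j\pmod 2$.
Each slot determines a vertex of $\Gamma$, with Chevalley generator $f_{(j,s)}$.
For a finitely supported family $m'$ of nonnegative integers indexed by the slots, let $v(m')$ be obtained from $v_\varpi$ by applying the operators $f_{(j,s)}^{m'_{j,s}}$ in decreasing order of $s$.
Slots with equal $s$ give commuting operators.

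\begin{Lemma}\label{lem:greedy}
We have $v(m)\neq0$.
If $v(m')\neq0$, then for each vertex of $\Gamma$ and each $s_0$, the sum of $m'$ over the slots at that vertex with $s\geq s_0$ is at most the corresponding sum for $m$.
\end{Lemma}
\begin{proof}
Fix a slot $(j,s)$.
Let $\mu$ be the weight obtained from $\varpi$ by subtracting $m_{l,s'}$ times the simple root at $(l,s')$, for all slots with $s'>s$.
Let $\alpha^\vee$ be the simple coroot at $(j,s)$.
Summing \eqref{eq:block} over $u=s+d_j,s+3d_j,\dots$ gives
\[
\langle\mu,\alpha^\vee\rangle=m_{j,s}-\epsilon,
\]
where $\epsilon=1$ if the point $(i,\rho-rh^\vee)$ occurs in this summation, and $\epsilon=0$ otherwise.
If $\epsilon=1$, then $s<\rho-rh^\vee$, so $m_{j,s}=0$.
In both cases $m_{j,s}=\max(0,\langle\mu,\alpha^\vee\rangle)$.

By induction, the partial products defining $v(m)$ are therefore nonzero extremal vectors.
They generate the Demazure modules associated with the initial parts of the sequence of slots.
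The partial products defining $v(m')$ lie in these Demazure modules, whose weights all dominate the weight of the generating vector.
This is the required inequality.
\end{proof}

\subsection{The configuration $x_0$}
For each element of $Z_i$, choose a mark of color $i$ with that residue modulo $p$.
For each $\pi\in\Pi_i$, choose a mark $k$ of color $i^*$ with $\rho_k\equiv\pi+rh^\vee\pmod p$.
Since $p\nmid2r$, all marks can be placed in their required classes and in $[0,2pr)$.

To the mark $k$ of a pole, attach the block of Lemma \ref{lem:block} for $\rho=\rho_k$.
It consists of $m_{j,s}$ particles of color $j$ for each slot $(j,s)$.
For such a particle $a$, write $k(a):=k$ and set
\[
x_{0,a}:=s+2pn_a,
\]
where $0\leq n_a<d_j$ is chosen so that $x_{0,a}\in o_j+2d_j\ZZ$.
Part (1) of the proposition is now clear.
At $y=0$ the factors of $H_j(u)$ depend only on residues modulo $p$.
By \eqref{eq:block}, a block together with its mark contributes exactly one factor, namely $\sigma(u-\pi)^{-1}$ in $H_i(u)$.
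This proves (2).

\subsection{The representation $M$}
We use the algebra $\tilde T^\varpi$ of the quiver $\Gamma$ with one red strand labelled $\varpi$, as defined by Webster.
We need the following facts from \cite[Chapters 3, 4]{Web17} and \cite{KK12}.
\begin{enumerate}
\item[(a)] The algebra $\tilde T^\varpi$ has a faithful representation on a sum of polynomial rings, one for each ordering of labelled black strands and the red strand.
Dots act by the variables, and crossings of equal labels act by divided differences.
In one of the two directions, a crossing of adjacent labels multiplies by the difference of their variables, and a crossing of the red strand with a strand at the vertex of $\varpi$ multiplies by its variable.
All other crossings only relabel the variables.
\item[(b)] Let $T^\varpi$ be the quotient by the idempotents having a black strand to the left of the red one.
This is the cyclotomic quiver Hecke algebra.
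For a fixed number of strands it is finite-dimensional, and the dots are nilpotent.
The idempotent of a word $(j_1,\dots,j_n)$ is nonzero in it exactly when $f_{j_n}\cdots f_{j_1}v_\varpi\neq0$.
\end{enumerate}

Give $t_k$ and $\eta$ complex values that are linearly independent over $\QQ$, and let $y^0$ be the point with coordinates
\[
y^0_a:=t_{k(a)}+n_a\eta.
\]
For $z\in X$ put $s_a:=z_a-2pn_a$.
If $a$ has color $j$, then the vertex $(j,s_a)$ of $\Gamma$ does not depend on $z$.
Up to sign, the root and matter functions whose forms vanish at $y^0$ are exactly the following:
\begin{itemize}
\item $s_a-s_b$, where $a,b$ are in the same block and their vertices in $\Gamma$ are equal or adjacent;
\item $s_a-\rho_{k(a)}$, where $a$ is at the vertex of the weight $\varpi$ of its block.
\end{itemize}
Let $W^0\subseteq W$ be the finite group generated by the reflections in the root walls on this list.
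It permutes the $s_a$ within each block and vertex, and it fixes $y^0$.

Let $\tilde T$ and $T$ be the tensor products, over all blocks, of the algebras in (a) and (b).
We identify the dots with the variables $y_a-y^0_a$.
For $z\in X$, arrange the particles and the mark of each block from left to right in decreasing order of position, using $s_a$ for the particles.
Break ties in any way that keeps coincident particles of one vertex together and puts the mark first.
Let $e_z\in\tilde T$ be the corresponding idempotent, multiplied by the nil-Hecke idempotent whose image is the ring of $W^0_z$-invariant polynomials.
By (a), the space $e_{z'}\tilde Te_z$ is faithfully represented by $W^0$-equivariant matrices of rational functions, indexed by $W^0z'\times W^0z$.
The same holds after completing at $y^0$.

Now regard a morphism of $\cR$ as a $W^0$-equivariant matrix, and split it according to pairs of $W^0$-orbits.
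For a step matrix, the entry $fN(z',z)/\Delta(z',z)$ is the product of two factors.
The first is a $(W^0_{z'}\cap W^0_z)$-invariant function that is regular at $y^0$.
The second is the quotient formed from the factors of $N$ and $\Delta$ that vanish at $y^0$.
By (a), such a matrix represents the diagram that splits one strand off its group, applies a power series in the dots, moves the strand to its new position and merges it there.
So it lies in the completion of $e_{z'}\tilde Te_z$.
The same is clear for diagonal matrices.
By Theorem \ref{thm:gen}, it holds for every morphism of $\cR$.

These matrices have finitely many nonzero entries in each row and column, and the dots are nilpotent in $T$.
Hence $\cR$ acts on the spaces
\[
M(x):=\bigoplus_{z\in W^0\backslash Wx}e_zT.
\]
The idempotent of an ordering is a direct sum of copies of $e_z$.
So by (b), $e_zT\neq0$ exactly when, in each block, no particle lies above the mark and $v(m')\neq0$, where $m'$ counts the particles of $z$ in each slot.

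By Lemma \ref{lem:greedy}, this condition holds for $z=x_0$.
Suppose it holds for $z$.
At each vertex of each block, the configurations $z$ and $x_0$ have the same number of particles, and by the same lemma $z$ has at most as many as $x_0$ above any given level.
Summing the positions gives $|z|\leq|x_0|$.
Since $|z|$ is constant on $W$-orbits, this proves (3) and completes the proof of Proposition \ref{prop:top}.\qed

\end{document}
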